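\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\large\bf Sharp uniform global well-posedness and inviscid limit\\ for the Benjamin--Ono--Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial_tu-\ep\partial_x^2u+\mathcal H\partial_x^2u+uu_x=0$ on the line and on the circle. For every $s>-1/2$ and real data of arbitrary size, we prove that it is globally well-posed in $H^s$, uniformly in $\ep\in[0,1]$. As $\ep\to0$, its solutions converge in $C([0,T];H^s)$ to those of the Benjamin--Ono equation, for every $T>0$. The range of $s$ is optimal. In $H^{-1/2}$ the viscous equation is still globally well-posed, but for generic data its solutions are unbounded as $\ep\to0$ on every interval $[0,T]$.
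\end{abstract}

\section{Introduction}

Let $\K$ be $\R$ or $\T=\R/2\pi\mathbb Z$. This paper concerns real solutions of the Benjamin--Ono--Burgers (BOB) equation
\begin{equation}\label{BOB}
\begin{cases}
\partial_tu-\ep\partial_x^2u+\mathcal H\partial_x^2u+uu_x=0,\qquad t\ge0,\ x\in\K,\\
u(0)=\phi,
\end{cases}
\end{equation}
where $0\le\ep\le1$ and $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The case $\ep=0$ is the Benjamin--Ono (BO) equation for internal waves in deep water \cite{Ben,Ono}. The viscous model comes from the work of Edwin and Roberts \cite{ER} on solar magnetic flux tubes.

For fixed $\ep$ the Cauchy problem is well understood. When $\ep>0$, it is globally well-posed in $H^s$ for $s>-1/2$; see \cite{Bek,Ota,Ven}. For BO, Tao \cite{Tao} reached $H^1(\R)$ by a gauge transformation. Well-posedness in $L^2$ is due to Ionescu and Kenig \cite{IK} on the line and to Molinet \cite{Mol08} on the circle. Complete integrability then gave the range $s>-1/2$. This was proved by G\'erard, Kappeler and Topalov \cite{GKT} on the circle, and by Killip, Laurens and Vi\c san \cite{KLV} in both geometries.

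The question of the limit $\ep\to0$ was raised in \cite{Tao}. Guo, Peng, Wang and Wang \cite{GPWW} proved uniform well-posedness and convergence in $H^s(\R)$ for $s\ge1$. Molinet \cite{Mol13} proved convergence in $H^{1/2}(\K)$, by a method that also applies in $H^{k/2}(\K)$ for integers $k\ge1$. Below the energy space, Chen, Guo and Han \cite{CGH} obtained uniform local well-posedness and convergence for small data in a proper subspace $\widetilde H^s$ of $H^s(\R)$, $s\ge0$, which is defined by an additional condition at low frequencies. We know of no earlier result for general $H^s$ data with $s<1/2$.

We remove the smallness assumption, the low-frequency condition and the restriction to short times, and we lower the regularity to $s>-1/2$. We also show that the result fails at $s=-1/2$.

The proof uses the generating function $\beta_\ka$ of the BO conservation laws; see \cite{GK,KLV} and the references there. The integrable structure of BO has been applied before to a low-frequency damping \cite{Gas} and to perturbations of order zero \cite{CFLOP,GL}. Viscosity has order two, and we handle it by three observations.

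First, a translation-invariant functional $F$ satisfies $dF(q)[q'']=-d^2F(q)[q',q']$, and $\beta_\ka$ is convex. Hence $\beta_\ka$ decreases along the viscous flow, with no error term. This gives uniform bounds, control of high frequencies and a dissipation estimate for $-1/2<s<0$.

Second, the conserved quantities built from powers of the Yosida approximation of the Lax operator decrease whenever they are large. This gives the corresponding bounds for all $s\ge0$.

Third, the same translation identity applies to the regularized flows and the gauge of \cite{KLV}. The viscous error in the method of commuting flows \cite{KV} is therefore controlled by the dissipation, and tends to zero. This identifies the limit without a uniqueness theorem for weak solutions, which matters because $u^2$ need not be defined when $s<0$.

For real $\phi\in H^\infty(\K)$ and $\ep\in[0,1]$, let $S_\ep(\phi)\in C^1([0,\infty);H^\infty)$ be the solution of \eqref{BOB}; see \cite{ABFS} for $\ep=0$. For $\ep>0$, the map $S_\ep$ is defined and continuous on all of $H^{-1/2}$ (Lemma \ref{visc}). In the two theorems below, all functions are real-valued.

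\begin{thm}\label{main}
Let $\K=\R$ or $\T$, and let $s>-1/2$.

(a) For every $T>0$, the map $(\ep,\phi)\mapsto S_\ep(\phi)$ extends uniquely from smooth data to a continuous map
\[
[0,1]\times H^s(\K)\longrightarrow C([0,T];H^s(\K)).
\]
In particular, if $\phi_k\to\phi$ in $H^s$, then $\sup_{0\le\ep\le1}\|S_\ep(\phi_k)-S_\ep(\phi)\|_{C([0,T];H^s)}\to0$.

(b) If $\phi\in H^s$ and $\|\phi\|_{H^{\min(s,0)}}\le A$, then
\[
\sup_{0\le\ep\le1}\ \sup_{t\ge0}\|S_\ep(\phi)(t)\|_{H^s}\le C(s,A)\|\phi\|_{H^s}.
\]

(c) For every $\phi\in H^s$ and every $T>0$,
\[
\lim_{\ep\to0}\|S_\ep(\phi)-S_0(\phi)\|_{C([0,T];H^s)}=0.
\]
The convergence is uniform for $\phi$ in compact subsets of $H^s$.
\end{thm}

Here $S_0$ is the continuous extension of the smooth BO flow. It is thus the solution map of \cite{IK,Mol08,GKT,KLV}.

\begin{thm}\label{sharp}
Let $\K=\R$ or $\T$. There is a dense $G_\delta$ subset of $H^{-1/2}(\K)$ whose elements $\phi$ satisfy
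\[
\limsup_{\ep\to0^+}\|S_\ep(\phi)\|_{C([0,T];H^{-1/2})}=\infty\qquad\text{for every }T>0.
\]
\end{thm}

\begin{rem}
For $s<-1/2$ the BO equation is ill-posed (see \cite{GKT} and the introduction of \cite{KLV}). Thus Theorem \ref{main} holds exactly for $s>-1/2$. The uniform Lipschitz dependence obtained in \cite{CGH} is particular to $\widetilde H^s$. In $H^s(\R)$, $s>0$, it would pass to BO and contradict \cite{KT}. One cannot take $T=\infty$ in (c) either: on $\T$, viscous solutions tend to their mean, whereas BO conserves the $L^2$ norm.
\end{rem}

\noindent{\bf Notations.} We write $\hat f(\xi)=\int_\K e^{-ix\xi}f\,dx$, $(f,g)=\int_\K f\bar g\,dx$ and $\|f\|=\|f\|_{L^2}$. Also $f'=\partial_xf$, $D=-i\partial_x$ and $\langle\xi\rangle=1+|\xi|$. The open ball of radius $A$ about $0$ in $V$ is $B(A,V)$. Differentials are written $dF(q)[h]$ and $d^2F(q)[h,h]$, and the base point is often omitted. Constants implicit in $\lesssim$ and $\sim$ never depend on $\ep$.

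\section{Function spaces and the Lax operator}\label{sec2}

The substitution $q(t,x)=-\frac12u(t,-x)$ turns \eqref{BOB} into
\begin{equation}\label{eq}
\partial_tq=X(q)+\ep q'',\qquad X(q)=\partial_x(|D|q-q^2),\qquad q(0)=q_0.
\end{equation}
We use this form from now on, and keep the notation $S_\ep$. On $\T$ the mean is conserved, and $c+q(t,x-2ct)$ is a solution whenever $q$ is. It therefore suffices to prove Theorem \ref{main} on $\T$ for data of mean zero. Let $E^s$ be the space of real elements of $H^s(\K)$, with mean zero if $\K=\T$. In Sections \ref{sec3}--\ref{sec5}, a \emph{smooth solution} is a solution $q\in C^1([0,\infty);E^\infty)$ of \eqref{eq} with $\ep\in[0,1]$. Its $L^2$ norm is nonincreasing.

We first recall the standard theory for positive viscosity; compare \cite{Bek}.

\begin{lem}\label{visc}
Let $\ep\in(0,1]$ and let $q_0\in H^{-1/2}$ be real. Then \eqref{eq} has a unique mild solution $q\in C([0,\infty);H^{-1/2})\cap C((0,\infty);H^{1/4})$ with $t^{3/8}\|q(t)\|_{H^{1/4}}\to0$ as $t\to0$. It is smooth for $t>0$, and up to $t=0$ if $q_0\in H^\infty$. For every $T$, the map $(\ep,q_0)\mapsto q$ is continuous from $(0,1]\times H^{-1/2}$ to $C([0,T];H^{-1/2})$.
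\end{lem}

\begin{proof}
Let $\ep\ge\ep_0>0$ and $0<t\le T\le1$; constants may depend on $\ep_0$. The linear semigroup $W_\ep(t)$ and its $\ep$-derivative map $H^a$ to $H^{a+c}$ with norm $O(t^{-c/2})$, for $c\ge0$. Moreover $\|(vw)'\|_{H^{-1}}\lesssim\|v\|_{H^{1/4}}\|w\|_{H^{1/4}}$. Put $\|v\|_{Z_T}=\sup_{0<t\le T}t^{3/8}\|v(t)\|_{H^{1/4}}$. Since
\[
\int_0^t(t-\tau)^{-5/8}\tau^{-3/4}d\tau=Ct^{-3/8},\qquad \int_0^t(t-\tau)^{-1/4}\tau^{-3/4}d\tau=C,
\]
the Duhamel term is a bounded bilinear map from $Z_T\times Z_T$ to $Z_T\cap L^\infty_TH^{-1/2}$. Its norm is bounded independently of $T$, and it is Lipschitz in $\ep$. By density, $\|W_\ep(\cdot)q_0\|_{Z_T}$ is small for small $T$, uniformly near a given datum. The contraction principle gives the local statements, and the smoothing bounds give regularity by iteration. Finally, $\|W_\ep(\cdot)f\|_{Z_T}\lesssim T^{1/4}\|f\|$ and $\|q(t)\|$ is nonincreasing for $t>0$. The construction can therefore be repeated with a fixed time step.
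\end{proof}

For $\ka\ge1$ set $\|f\|_{r,\ka}=\|(|D|+\ka)^rf\|$, and take $\|f\|_{H^r}=\|f\|_{r,1}$. Let $\Pi$ be the projection onto the frequencies $\xi>0$, so that $\Pi1=0$. We write $f_+=\Pi f$ and $H^r_+=\Pi H^r$. Thus $q=q_++\bar q_+$ for $q\in E^r$. For $f\in\mathbb C+H^\infty$, let $[f]$ be the constant $f-\Pi f-\ol{\Pi\bar f}$. This is the mean of $f$ on $\T$, and it vanishes for $f\in H^\infty(\R)$. We often use the rule
\[
\Pi(\bar g\,\Pi f)=\Pi(\bar gf),\qquad g\in\mathbb C+H^\infty_+.
\]

We need two product estimates:
\begin{align}
\|fg\|_{r,\ka}&\le C_\sigma\ka^{1/2-\sigma}\|f\|_{r,\ka}\|g\|_{\sigma,\ka},&&\sigma>\tfrac12,\ |r|\le\sigma,\label{prod}\\
\|f_+g_+\|_{H^{-a-c-1}}&\lesssim\|f_+\|_{H^{-a}}\|g_+\|_{H^{-c}},&&a,c\ge0.\label{hardy}
\end{align}
For $r=\sigma$, \eqref{prod} follows from Young's inequality and $\|\hat g\|_{L^1}\lesssim\ka^{1/2-\sigma}\|g\|_{\sigma,\ka}$. Duality and interpolation give the other values of $r$. In \eqref{hardy} both input frequencies lie between $0$ and the output frequency $\xi$. The Fourier transform of the product is therefore $O(\langle\xi\rangle^{a+c}\|f_+\|_{H^{-a}}\|g_+\|_{H^{-c}})$, which suffices.

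In the rest of this section and in Section \ref{sec3}, the geometry affects the constants only through the bound $\int(|\xi|+\ka)^{-2\sigma}d\xi\lesssim\ka^{1-2\sigma}$, where on a circle the integral is a Riemann sum. \emph{These results therefore hold, with the same constants, on all circles of length at least $2\pi$.}

The objects and identities that follow are essentially those of \cite{KLV}. We prove what we need, since our convention for $\Pi$ on the circle is different. On $L^2_+$ define
\[
T_qf=\Pi(qf),\qquad L=L_q=D-T_q,\qquad R_\ka=(L+\ka)^{-1},
\]
and set
\[
m_\ka=R_\ka q_+,\qquad M_\ka=1+m_\ka,\qquad\beta_\ka(q)=(q_+,m_\ka).
\]
Thus $(D+\ka)m_\ka=\Pi(qM_\ka)$. For $-1/2<s<0$, put $c_s=1/(8C_{s+1})$ and
\[
U_{s,\ka}=\{q\in E^s:\|q\|_{s,\ka}<c_s\ka^{s+1/2}\}.
\]
These sets increase with $\ka$, and every bounded subset of $E^s$ lies in one of them.

\begin{lem}\label{res}
Let $-1/2<s<0$. The map $m_\ka:U_{s,\ka}\to H^{s+1}_+$ is smooth, and each of its derivatives is bounded. For $q\in U_{s,\ka}$ and $h\in E^s$,
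\begin{gather}
\|m_\ka\|_{s+1,\ka}\le2\|q\|_{s,\ka},\qquad dm_\ka[h]=R_\ka\Pi(hM_\ka),\qquad d\beta_\ka[h]=\int h\,(|M_\ka|^2-1),\label{dm}\\
\beta_\ka(q)\sim\|q\|_{-1/2,\ka}^2,\qquad d^2\beta_\ka[h,h]\sim\|h\|_{-1/2,\ka}^2,\label{convex}
\end{gather}
with absolute constants. For $q,\tilde q\in U_{s,\ka}$,
\begin{equation}\label{inverse}
\|q-\tilde q\|_{s,\ka}\le6\|m_\ka(q)-m_\ka(\tilde q)\|_{s+1,\ka}.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $\ka$ and use the $\ka$-dependent norms. By \eqref{prod}, $T_q:H^{s+1}_+\to H^s_+$ has norm at most $1/8$. So $R:H^s_+\to H^{s+1}_+$ is given by a Neumann series and has norm at most $2$. The series also converges for complex $q$ in a ball of twice the radius, which gives the bounds on derivatives. Differentiating $(D+\ka)m=\Pi(qM)$ gives the formula for $dm$.

By duality and interpolation, $T_q:H^{1/2}_+\to H^{-1/2}_+$ also has norm at most $1/8$. Hence $R$ is symmetric and $(Rf,f)\sim\|f\|_{-1/2,\ka}^2$. This proves the first part of \eqref{convex}. We also obtain
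\[
d\beta[h]=(h,m)+(m,hM)=\int h(|M|^2-1),\qquad d^2\beta[h,h]=2\big(R\Pi(hM),\Pi(hM)\big).
\]
For $r=s$ and $r=-1/2$, \eqref{prod} gives $\|hm\|_{r,\ka}\le\frac14\|h\|_{r,\ka}$. Since $\|h_+\|_{r,\ka}=2^{-1/2}\|h\|_{r,\ka}$,
\[
\tfrac13\|h\|_{r,\ka}\le\|\Pi(hM)\|_{r,\ka}\le\|h\|_{r,\ka}.
\]
This completes \eqref{convex}. It also gives \eqref{inverse}, because $(L_q+\ka)(m(q)-m(\tilde q))=\Pi((q-\tilde q)M(\tilde q))$.
\end{proof}

Define the vector fields
\[
Y_\ka(q)=\partial_x|M_\ka|^2,\qquad X_\ka(q)=\ka q'-\ka^2Y_\ka(q).
\]
Since $H^{s+1}$ is an algebra, $Y_\ka:U_{s,\ka}\to E^s$ is smooth and bounded, with bounded derivatives. Put $b_\ka=[q\bar m_\ka]$. This is a real number, equal to $0$ on $\R$ and to $\beta_\ka/2\pi$ on $\T$. For smooth $q$, the operator
\[
P_\ka f=iM_\ka\Pi(\bar M_\ka f)-i(\ka-b_\ka)R_\ka f
\]
is therefore skew-adjoint on $L^2_+$.

\begin{lem}\label{alg}
Let $-1/2<s<0$ and $q\in E^\infty\cap U_{s,\ka}\cap U_{s,\la}$.

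(a) $dm_\la[Y_\ka]=P_\ka m_\la$.

(b) $X_\nu(q)\to X(q)$ in $L^2$ as $\nu\to\infty$.

(c) $d\beta_\la[Y_\ka]=0$ and $d\beta_\la[X]=0$.

(d) $dY_\la[Y_\ka]=dY_\ka[Y_\la]$.

\noindent By density, (d) and the first identity in (c) hold on all of $U_{s,\ka}\cap U_{s,\la}$.
\end{lem}

\begin{proof}
Write $m=m_\ka$, $M=M_\ka$, $n=m_\la$, $N=M_\la$, $b=b_\ka$ and $\mu=\ka-b$. The equations for $m$ and $n$ show that they lie in $H^\infty_+$. For $f,g\in H_+^\infty$ we have $\ol{\Pi(qg)}=q\bar g-\Pi(q\bar g)-[q\bar g]$, and hence
\begin{equation}\label{green}
\Pi(\bar gLf-f\ol{Lg})=D\Pi(f\bar g)-f\,\Pi(q\bar g)-[q\bar g]f.
\end{equation}
Taking $f=g=m$ and using $Lm=q_+-\ka m$ gives
\begin{equation}\label{cancel}
\Pi(q_+\bar m-\bar q_+m)=D\Pi|m|^2-m\,\Pi(q\bar m)-bm.
\end{equation}
The left side equals $\Pi(q\bar m)+Mq_+-(D+\ka)m$. So \eqref{cancel} can be written as
\begin{equation}\label{Pq}
M\,\Pi(q\bar M)=D\Pi|M|^2+\mu m,\qquad\text{that is,}\qquad P_\ka q_+=\Pi Y_\ka.
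\end{equation}

(a) Put $\theta=\Pi(q\bar M)-\mu$. By \eqref{Pq}, $M\theta-\ol{M\theta}=D|M|^2$. Splitting $q\bar M$ into its positive, negative and zero frequencies, we find
\[
q\bar M+D\bar M=\ka\bar M+\theta,\qquad qM-DM=\ka M+\bar\theta.
\]
Let $a=\Pi(\bar Mn)=\Pi(\bar MN)$. Then $(D+\la)a=\Pi(N(D\bar M+q\bar M))=\ka a+\Pi(N\theta)$. Since $\Pi(N\theta)=N\theta+\mu$, it follows that
\begin{align*}
(L+\la)(Ma)&=M(D+\la)a-\Pi\big(a(qM-DM)\big)=M\Pi(N\theta)-\Pi(a\bar\theta)\\
&=\Pi(NM\theta)+\mu m-\Pi(N\ol{M\theta})=\Pi(ND|M|^2)+\mu m.
\end{align*}
Now apply $iR_\la$, and use \eqref{dm} and $R_\la m=R_\ka n$.

(b) Let $p=\nu R_\nu q_+$. Then $\nu(q_+-p)=Lp$, so $X_\nu=\partial_x(2\Re Lp-|p|^2)$. Direct expansion gives $X=\partial_x(2\Re Lq_+-|q_+|^2)$. By the spectral theorem, $L^kp\to L^kq_+$ in $L^2$ for every $k$. Hence $p\to q_+$ in every $H^k$.

(c) By (a) and \eqref{Pq}, $d\beta_\la[Y_\ka]=(P_\ka q_+,n)+(q_+,P_\ka n)=0$. Translation invariance gives $d\beta_\la[q']=0$. So $d\beta_\la[X_\nu]=0$ for all large $\nu$, and (b) applies.

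(d) Let $V_\ka=|M_\ka|^2-1$. This is the gradient of $\beta_\ka$, so $dV_\ka$ is symmetric. By (c), $\int V_\la V_\ka'=0$. Differentiating in a direction $h\in E^\infty$ gives $\int h\,(dV_\la[Y_\ka]-dV_\ka[Y_\la])=0$. The function in parentheses is thus constant, and we take its $x$-derivative.
\end{proof}

Finally, let $F$ be a smooth map from a translation-invariant open subset of $E^r$ to a Sobolev space, and suppose that $F$ commutes with translations. Differentiating $F(q(\cdot+y))=F(q)(\cdot+y)$ in $y$ shows that $F(q)\in H^\infty$ for $q\in E^\infty$, and that
\begin{equation}\label{transl}
dF[q']=F(q)',\qquad dF[q'']=F(q)''-d^2F[q',q'].
\end{equation}
For a translation-invariant scalar functional, the same identities hold with $F(q)'=F(q)''=0$.

\section{Uniform a priori estimates}\label{sec3}

We begin with negative regularity. As in \cite{Tal,KLV}, Sobolev norms are recovered by integrating in the spectral parameter.

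\begin{prop}\label{neg}
Let $-1/2<s<0$, and let $q$ be a smooth solution with $\|q_0\|_{H^s}\le A$. Then for every $\ka\ge1$,
\[
\sup_{t\ge0}\|q(t)\|_{s,\ka}^2+\ep\int_0^\infty\|q'(t)\|_{s,\ka}^2\,dt\le C(s,A)\|q_0\|_{s,\ka}^2.
\]
\end{prop}

\begin{proof}
Suppose that $q$ stays in $U_{s,\ka}$ on $[0,t]$. For $\la\ge\ka$, Lemma \ref{alg}(c), \eqref{transl} and \eqref{convex} give, on this interval,
\[
\frac d{dt}\beta_\la(q)=-\ep\,d^2\beta_\la[q',q']\le-c\ep\|q'\|_{-1/2,\la}^2.
\]
Integrate in time, and then against $\la^{2s}d\la$. Since $-1<2s<0$,
\[
\int_\ka^\infty\frac{\la^{2s}\,d\la}{|\xi|+\la}\sim(|\xi|+\ka)^{2s}.
\]
By \eqref{convex}, there is thus $C_*=C_*(s)\ge1$ such that
\begin{equation}\label{boot}
\|q(t)\|_{s,\ka}^2+\ep\int_0^t\|q'\|_{s,\ka}^2\,d\tau\le C_*^2\|q_0\|_{s,\ka}^2.
\end{equation}
Choose $\ka_0\ge1$ with
\begin{equation}\label{k0}
C_*A<\tfrac12c_s\ka_0^{s+1/2}.
\end{equation}
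By \eqref{boot} and continuity, $q(t)\in\frac12U_{s,\ka_0}$ for all $t\ge0$. Hence \eqref{boot} holds for all $t\ge0$ and $\ka\ge\ka_0$. For $1\le\ka\le\ka_0$, the norms $\|\cdot\|_{s,\ka}$ are equivalent, with constants depending only on $s$ and $A$.
\end{proof}

At higher regularity we use a conserved quantity of BO that decreases whenever it is large compared with the $L^2$ norm.

\begin{prop}\label{pos}
Let $j\ge1$ be an integer, and let $q$ be a smooth solution with $\|q_0\|\le A$. Then for every $\la\ge1$,
\[
\sup_{t\ge0}\|\min(\langle D\rangle,\la)^jq(t)\|\le C(j,A)\|\min(\langle D\rangle,\la)^jq_0\|.
\]
\end{prop}

\begin{proof}
All constants in this proof depend only on $j$ and $A$. Since $\|q(t)\|\le\|q_0\|$, we may assume that $\la>\la_0$, for a large $\la_0(j,A)$ such that $B(2A,E^0)\subset U_{-1/4,\la_0}$.

\emph{Step 1: the functional.} Let
\[
\omega(\xi)=\frac{\la|\xi|}{\la+|\xi|},\qquad\Lambda_q=\la-\la^2R_\la,\qquad F(q)=\Lambda_q^jq_+,\qquad G(q)=\|F(q)\|^2.
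\]
We also write $\omega$ for the multiplier $\omega(D)$. Note that $1+\omega(\xi)\sim\min(\langle\xi\rangle,\la)$, and that $\Lambda_0=\omega$ on $L^2_+$. The quantity $G=(\Lambda_q^{2j}q_+,q_+)$ is a linear combination of $\|q\|^2$ and of the terms $(R_\la^{k+1}q_+,q_+)=(-\partial_\la)^k\beta_\la/k!$. So $dG[X]=0$ by Lemma \ref{alg}(c). By \eqref{transl},
\begin{equation}\label{Gdot}
\frac d{dt}G(q)=-2\ep\Big(\|F(q)'\|^2+\Re\big(F(q),d^2F[q',q']\big)\Big).
\end{equation}

\emph{Step 2: the nonlinear part of $F$.} For a parameter $\Omega\ge1$, put $\rho=1+\omega/\Omega$ and $\|f\|_{(k)}=\|\rho(D)^kf\|$. Since $\omega$ is subadditive, $\rho(\xi+\eta)\le\rho(\xi)\rho(\eta)$. Hence $\|hf\|_{(k)}\lesssim\|h\|_{(k)}\|\rho^k\hat f\|_{L^1}$. Moreover,
\[
\frac{\la}{(\la+|\xi|)\rho(\xi)}=\frac1{1+|\xi|/\la+|\xi|/\Omega}
\]
has $L^2_\xi$ norm $O(\Omega^{1/2})$. Let $R^0=(D+\la)^{-1}$ on $L^2_+$. For complex $h$ and $1\le k\le j$, the Cauchy--Schwarz inequality now gives
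\[
\|T_hR^0f\|_{(k)}\lesssim\la^{-1/2}\|h\|_{(j)}\|f\|_{(k)},\qquad
\|\la T_hR^0f\|_{(k-1)}\lesssim\Omega^{1/2}\|h\|_{(j)}\|f\|_{(k)}.
\]
Take $\la_0$ large, independently of $\Omega$. On the complex ball $\|h\|_{(j)}<2^{j+2}A$, the operator
\[
\Lambda_h-\omega=-(\la R^0)(\la T_hR^0)(1-T_hR^0)^{-1}
\]
is then holomorphic in $h$, and has norm $O(\Omega^{1/2})$ from $\|\cdot\|_{(k)}$ to $\|\cdot\|_{(k-1)}$. The norm of $\omega$ between the same spaces is at most $\Omega$. Expanding $\Lambda_h^j$, we see that
\[
\mathcal E(h)=F(h)-\omega^jh_+
\]
is holomorphic on this ball, with $\|\mathcal E(h)\|\lesssim\Omega^{j-1/2}\|h\|_{(j)}$. If $\|q\|_{(j)}\le2^{j+1}A$, Cauchy's estimates therefore give
\begin{equation}\label{err}
\begin{gathered}
\|\mathcal E(q)\|\lesssim\Omega^{j-1/2}\|q\|_{(j)},\qquad
\|d\mathcal E(q)[q']\|\lesssim\Omega^{j-1/2}\|q'\|_{(j)},\\
\|d^2F(q)[q',q']\|\lesssim\Omega^{j-1/2}\|q'\|_{(j)}^2.
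\end{gathered}
\end{equation}

\emph{Step 3: the choice of $\Omega$.} Fix a time at which $q\ne0$, and define $\Omega_q$ by $\|\omega^jq\|=\Omega_q^j\|q\|$. For every $\Omega\ge\max(1,\Omega_q)$ we have $\|q\|_{(j)}\le2^{j+1}\|q\|$, so \eqref{err} applies. Let $K=K(j,A)\ge1$ be large.

If $\Omega_q\ge K$, take $\Omega=\Omega_q$. Both $\xi^2$ and $\omega^{2j}$ increase with $|\xi|$. Chebyshev's integral inequality for the measure $|\hat q|^2d\xi$ thus gives $\|q'\|\|\omega^jq\|\le\|q\|\|\omega^jq'\|$. Consequently
\[
\|q'\|_{(j)}\lesssim\Omega^{-j}\|\omega^jq'\|.
\]
For $K$ large, \eqref{err} and \eqref{transl} now yield $\|F(q)\|\sim\|\omega^jq\|\le A\Omega^j$, and
\[
\|F(q)'\|\ge\tfrac12\|\omega^jq'\|,\qquad\|F(q)\|\,\|d^2F[q',q']\|\le C\Omega^{-1/2}\|\omega^jq'\|^2\le\tfrac14\|\omega^jq'\|^2.
\]
By \eqref{Gdot}, $\frac d{dt}G(q)\le0$ in this case.

If $\Omega_q<K$, take $\Omega=K$. Then \eqref{err} gives $\|F(q)\|+\|\omega^jq\|\le C_1\|q\|$.

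It follows that $\frac d{dt}G(q)\le0$ whenever $G(q)>C_1^2\|q_0\|^2$. Therefore
\[
G(q(t))\le\max\big(G(q_0),C_1^2\|q_0\|^2\big),\qquad t\ge0.
\]
In both cases $\|F(q)\|+\|q\|\sim\|\omega^jq\|+\|q\|$, and the proposition follows.
\end{proof}

\begin{cor}\label{equi}
For $s>-1/2$ and $\ka\ge1$, let $w_\ka(\xi)=\langle\xi\rangle^s\min(1,\langle\xi\rangle/\ka)^{\lfloor s\rfloor+1-s}$. Every smooth solution with $\|q_0\|_{H^{\min(s,0)}}\le A$ satisfies
\[
\sup_{t\ge0}\|w_\ka(D)q(t)\|\le C(s,A)\|w_\ka(D)q_0\|.
\]
\end{cor}

\begin{proof}
For $s<0$ we have $w_\ka\sim(|\xi|+\ka)^s$, and Proposition \ref{neg} applies. For $s=0$, use Proposition \ref{pos} with $j=1$ and $\la=\ka$. For $s>0$, use it with $j=\lfloor s\rfloor+1$, together with
\[
\int_\ka^\infty\la^{2s-2j-1}\min(\langle\xi\rangle,\la)^{2j}\,d\la\sim w_\ka(\xi)^2.\qedhere
\]
\end{proof}

\section{Difference estimates}\label{sec4}

In this section we compare solutions of \eqref{eq} with the flow of $X_\ka$. Throughout,
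\[
-\tfrac12<s<0,\qquad\delta=\tfrac12(s+\tfrac12),\qquad r=s-\delta>-\tfrac12.
\]
Let $\Psi^\ka_t$ be the flow of $Y_\ka$. The flow of $X_\ka$ is then $\Phi^\ka_t(q)=\Psi^\ka_{-\ka^2t}(q(\cdot+\ka t))$. The next two lemmas are versions of results in \cite{KLV}. Viscosity enters in Proposition \ref{compare}.

\begin{lem}\label{flow}
For every $A>0$ there are $\ka_0$ and $A'$, depending only on $s$ and $A$, such that the following holds for $\ka\ge\ka_0$. For every $t\in\R$, the map $\Phi_t^\ka:B(A,E^s)\to B(A',E^s)$ is well defined and smooth, and commutes with translations. Its first two derivatives are bounded by $C(s,\ka,T)$ for $|t|\le T$. If $q\in B(A,E^s)\cap E^\infty$, then $\Phi_t^\ka(q)\in E^\infty$ and
\begin{equation}\label{comm}
d\Phi_t^\ka(q)[X(q)]=X(\Phi_t^\ka(q)).
\end{equation}
\end{lem}

\begin{proof}
Take $\ka_0$ as in \eqref{k0}. While a trajectory of $Y_\ka$ remains in $U_{s,\ka_0}$, it conserves $\beta_\la$ for all $\la\ge\ka_0$, by Lemma \ref{alg}(c). The proof of Proposition \ref{neg} then shows that it stays in $\frac12U_{s,\ka_0}$. This set is bounded in $E^s$, and $Y_\ka$ and its derivatives are bounded on $U_{s,\ka}\supset U_{s,\ka_0}$. Global existence, smoothness and the derivative bounds follow from ODE theory and Gronwall's inequality. The flow commutes with translations because $Y_\ka$ does. Hence it preserves $E^\infty$.

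For $\nu\ge\ka$, Lemma \ref{alg}(d) says that $Y_\nu(\Psi^\ka_t(q))$ solves the linearized equation. So $d\Psi_t^\ka[Y_\nu]=Y_\nu\circ\Psi_t^\ka$. With \eqref{transl}, this gives $d\Phi_t^\ka[X_\nu]=X_\nu\circ\Phi_t^\ka$ at smooth $q$. Let $\nu\to\infty$ and use Lemma \ref{alg}(b).
\end{proof}

\begin{lem}\label{gauge}
Suppose that $B(A,E^s)\subset U_{s,\la}$. For $q\in B(A,E^s)\cap E^\infty$ and $\ka\ge2\la$,
\[
\big\|dm_\la(q)[X(q)-X_\ka(q)]\big\|_{H^{-3}}\le C(s,A,\la)\,\ka^{-\delta}.
\]
\end{lem}

\begin{proof}
We use $m,M,n,N,b$ as in the proof of Lemma \ref{alg}. Put
\[
J=\ka R_\ka,\qquad p=Jq_+=\ka m,\qquad y=JLn.
\]
From $\ka(1-J)=JL$ and $Ln=q_+-\la n$ we obtain
\begin{equation}\label{rel}
\begin{gathered}
\ka(q_+-p)=Lp,\qquad\ka(n-Jn)=y,\\
\ka(Ln-y)=Ly=Lp-\la y,\qquad(1-\la/\ka)y=p-\la n.
\end{gathered}
\end{equation}
Lemma \ref{alg}(a) gives
\[
-i\,dn[X_\ka]=\ka Dn-\ka^2M\Pi(\bar Mn)+\ka(\ka-b)Jn.
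\]
The last two terms expand as
\begin{align*}
\ka^2M\Pi(\bar Mn)&=\ka^2n+\ka\Pi((p+\bar p)n)+p\,\Pi(n\bar p),\\
\ka(\ka-b)Jn&=\ka^2n-\ka Ln+Lp+(b-\la)y-\ka bn.
\end{align*}
Since $\ka(q-p-\bar p)=Lp+\ol{Lp}$, it follows that
\[
-i\,dn[X_\ka]=NLp+\Pi(n\ol{Lp})-p\,\Pi(n\bar p)+(b-\la)y-\ka bn.
\]
By \eqref{green} with $f=n$ and $g=p$,
\[
\Pi(n\ol{Lp})=N\Pi(q\bar p)-(D+\la)\Pi(n\bar p)+\ka bn.
\]
By \eqref{cancel},
\[
Lp+\Pi(q\bar p)=Dp-q_+p+e,\qquad\text{where}\quad e=\ka D\Pi|m|^2-p\,\Pi(q\bar m)-bp.
\]
Altogether,
\begin{equation}\label{formula}
-i\,dn[X_\ka]=N(Dp-q_+p+e)-(D+\la+p)\Pi(n\bar p)+(b-\la)y.
\end{equation}

We now estimate the terms. By \eqref{dm},
\[
\|n\|_{H^{s+1}}\lesssim1,\qquad\|m\|_{H^{r+1}}\lesssim\ka^{-\delta},\qquad\ka\|m\|^2\lesssim\ka^{-1-2s}\le\ka^{-\delta}.
\]
Using \eqref{prod}, the identity $p-q_+=-Lm$ and the last relation in \eqref{rel}, we deduce
\[
|b|+\|q\bar m\|_{H^r}+\|p-q_+\|_{H^r}+\|n(\bar p-\bar q_+)\|_{H^r}+\|y-Ln\|_{H^r}\lesssim\ka^{-\delta}.
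\]
In particular, $p$, $y$ and $n\bar p$ are bounded in $H^r$. The embedding $L^1\subset H^{-1}$ and \eqref{hardy} give $\|e\|_{H^{-2}}\lesssim\ka^{-\delta}$.

Let $Z$ be the right side of \eqref{formula} with $p,y,e,b$ replaced by $q_+,Ln,0,0$. By \eqref{hardy}, multiplication is bounded from $H^r_+\times H^r_+$ to $H^{-2}_+$, and from $L^2_+\times H^{-2}_+$ to $H^{-3}_+$. Hence
\[
\|dn[X_\ka]-iZ\|_{H^{-3}}\lesssim\ka^{-\delta}.
\]
Since $Z$ does not depend on $\ka$, Lemma \ref{alg}(b) shows that $iZ=dn[X]$.
\end{proof}

\begin{prop}\label{compare}
Let $A,T>0$ and $\vartheta=\delta/(s+4)$. If $\ka\ge\ka_1(s,A)$, then every smooth solution with $\|q_0\|_{H^s}\le A$ satisfies
\[
\sup_{0\le t\le T}\|q(t)-\Phi_t^\ka(q_0)\|_{H^r}\le\big(C\ka^{-\delta}+C_\ka\ep^\delta\big)^\vartheta.
\]
Here $C$ depends only on $s,A,T$, and $C_\ka$ depends also on $\ka$.
\end{prop}

\begin{proof}
By Proposition \ref{neg}, $q$ stays in a ball $B(A_1,E^s)$, and $\ep\int_0^\infty\|q'\|_{H^s}^2\,dt\lesssim1$. Since $\|q'\|_{H^r}\le\|q\|_{H^s}^\delta\|q'\|_{H^s}^{1-\delta}$, H\"older's inequality gives
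\begin{equation}\label{diss}
\ep\int_0^T\|q'\|_{H^r}^2\,dt\lesssim\ep^\delta.
\end{equation}
Apply Lemma \ref{flow} with radius $A_1$, at both regularities $s$ and $r$. Let $A_2$ be the larger of the resulting radii. Fix $\la$ such that $B(A_2,E^s)\subset U_{s,\la}$ and $B(A_2,E^r)\subset U_{r,\la}$. Let $\ka_1$ exceed $2\la$ and both values of $\ka_0$. For $|\tau|\le T$, the maps
\[
\Gamma_\tau=m_\la\circ\Phi_\tau^\ka:B(A_1,E^r)\to H^{r+1}
\]
commute with translations, and their second derivatives are bounded by $C_\ka$.

Fix $t\le T$, and set $v(\tau)=\Phi^\ka_{t-\tau}(q(\tau))$ for $0\le\tau\le t$. This is a $C^1$ curve in $E^r$ from $\Phi_t^\ka(q_0)$ to $q(t)$, and it lies in $B(A_2,E^s)\cap E^\infty$. By \eqref{comm},
\[
\partial_\tau v=X(v)-X_\ka(v)+\ep\,d\Phi^\ka_{t-\tau}(q)[q''].
\]
We apply $dm_\la(v)$ and use \eqref{transl} for $\Gamma_{t-\tau}$. This gives
\[
\partial_\tau m_\la(v)=dm_\la(v)[X(v)-X_\ka(v)]+\ep\,m_\la(v)''-\ep\,d^2\Gamma_{t-\tau}(q)[q',q'].
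\]
Integrate in $\tau$, and bound the three terms by Lemma \ref{gauge}, \eqref{dm} and \eqref{diss}, respectively:
\[
\|m_\la(v(t))-m_\la(v(0))\|_{H^{-3}}\le C\ka^{-\delta}+C\ep+C_\ka\ep^\delta.
\]
The same difference is bounded in $H^{s+1}$, independently of $\ka$ and $\ep$. Since $r+1=-3\vartheta+(1-\vartheta)(s+1)$, interpolation bounds it in $H^{r+1}$ by $(C\ka^{-\delta}+C_\ka\ep^\delta)^\vartheta$. We conclude by \eqref{inverse} at regularity $r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

Fix $s>-1/2$ and $T>0$. Let $(\ep_k,\phi_k)\to(\ep,\phi)$ in $[0,1]\times E^s$, with $\phi_k\in E^\infty$, and put $q_k=S_{\ep_k}(\phi_k)$. We claim that $(q_k)$ is Cauchy in $C([0,T];H^s)$.

We first show that it is Cauchy in $C([0,T];H^{-1/2})$. If $\ep>0$, this follows from Lemma \ref{visc}. If $\ep=0$, we apply Section \ref{sec4} with $\min(s,-1/4)$ in place of $s$. For each large $\ka$, Lemma \ref{flow} shows that $\Phi_t^\ka(\phi_k)$ is Cauchy in $H^{-1/2}$, uniformly for $t\in[0,T]$. Since $\ep_k\to0$, Proposition \ref{compare} gives
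\[
\limsup_{k,l\to\infty}\|q_k-q_l\|_{C([0,T];H^{-1/2})}\lesssim\ka^{-\delta\vartheta},
\]
and we let $\ka\to\infty$.

Next, Corollary \ref{equi} gives, for every $\ka\ge1$,
\[
\|q_k-q_l\|_{C([0,T];H^s)}\lesssim\ka^{s+1/2}\|q_k-q_l\|_{C([0,T];H^{-1/2})}+\sup_i\|w_\ka(D)\phi_i\|.
\]
The last term tends to $0$ as $\ka\to\infty$. Indeed, $w_\ka\le\langle\xi\rangle^s$, $w_\ka\to0$ pointwise, and $\{\phi_i\}$ is precompact in $H^s$. This proves the claim.

By interlacing sequences, we see that the limit depends only on $(\ep,\phi)$. A diagonal argument shows that it depends continuously on $(\ep,\phi)$. For $\ep>0$ it is the solution of Lemma \ref{visc}. This gives the extension in (a), which is unique by density. The uniformity in $\ep$ follows from the compactness of $[0,1]$.

Part (b) is Corollary \ref{equi} with $\ka=1$, extended by density. Part (c) follows from the uniform continuity of the map in (a) on compact sets. \qed

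\section{Proof of Theorem \ref{sharp}}\label{sec6}

A small $H^{-1/2}$ norm gives no lower bound on the spectrum of $L$. This fact underlies the ill-posedness result of \cite{GKT} on the circle. We use it to produce a soliton, whose $\dot H^{-1/2}(\R)$ norm is infinite, from data that are small in $\dot H^{-1/2}(\R)$. No mean-zero condition is imposed in this section.

We need two known results. Let $g\in\mathcal S(\R)$ be real, and let $q=S_0(g)$.

\begin{itemize}
\item \emph{Wu's identity} \cite{Wu}. Every negative eigenvalue $\gamma$ of $L_g$ is simple, and a normalized eigenfunction $f$ satisfies $|(g_+,f)|^2=2\pi|\gamma|$.
\item \emph{G\'erard's formula} \cite{Ger}. Define $\widehat{\mathsf Gh}=i\partial_\xi\hat h$ on $\xi>0$, and $I_+h=\hat h(0^+)$. For $\Im z>0$, the operator $\mathsf G-2tL_g-z$ is a bijection from $\{h\in L^2_+:e^{it\xi^2}\hat h\in H^1(0,\infty)\}$ onto $L^2_+$. The holomorphic extension of $q_+(t)$ is
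\[
q_+(t,z)=\frac1{2\pi i}I_+\big((\mathsf G-2tL_g-z)^{-1}g_+\big).
\]
\end{itemize}

\begin{lem}\label{soliton}
For every $\eta>0$ there is a real $g$ with $\hat g\in C_c^\infty(\R\setminus\{0\})$ and $\|g\|_{\dot H^{-1/2}}=\eta$, such that $\|S_0(g)(t)\|_{\dot H^{-1/2}(\R)}\to\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\hat\varphi=\xi^{-1}\mathbf 1_{[1,K]}$, with $K$ large. Then $\|\varphi\|_{\dot H^{1/2}}^2\sim\log K$. For $1\le\xi\le K/2$,
\[
\widehat{|\varphi|^2}(\xi)\gtrsim\int_1^\xi\frac{d\xi_1}{\xi_1(\xi_1+\xi)}\ge\frac{\log\xi}{2\xi}.
\]
Thus $\||\varphi|^2\|_{\dot H^{1/2}}\gtrsim(\log K)^{3/2}$. By duality, there is $g$ in the stated class, of norm $\eta$, with $\int g|\varphi|^2\gtrsim\eta(\log K)^{3/2}$. For large $K$ this gives $(L_g\varphi,\varphi)<0$. Since $T_g$ is relatively compact with respect to $D$, the operator $L_g$ has an eigenvalue $\gamma<0$.

Let $f$ be a normalized eigenfunction. From $(\xi-\gamma)\hat f=\widehat{gf}$ on $\xi>0$, we obtain $\hat f\in H^1(0,\infty)$ and $|\gamma|I_+f=(f,g_+)$. Wu's identity then gives $(g_+,f)\,I_+f=2\pi$. Put $\zeta=(\mathsf Gf,f)$, so that $\Im\zeta=-|I_+f|^2/4\pi<0$. We claim that $q=S_0(g)$ satisfies
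\begin{equation}\label{sol}
\lim_{t\to\infty}q_+(t,z-2\gamma t)=\frac i{z-\zeta},\qquad\Im z>0.
\end{equation}
This limit is due to Gassot, G\'erard and Miller \cite{GGM}, as part of their proof of soliton resolution. We include a short proof.

Let $Q_t=\mathsf G-2t(L_g-\gamma)-z$ and $a=(g_+,f)/(\zeta-z)$. The function $h=g_+-a(\mathsf G-z)f$ is orthogonal to $f$. We have $Q_t^{-1}g_+=af+k_t$, where $Q_tk_t=h$. Pairing this last equation with $k_t$ and taking imaginary parts gives
\[
\frac{|I_+k_t|^2}{4\pi}+\Im z\,\|k_t\|^2=-\Im(h,k_t).
\]
So $k_t$ is bounded in $L^2$. Divide $Q_tk_t=h$ by $t$, and pass to the limit in distributions in $\xi\in(0,\infty)$. Every weak limit point of $k_t$ then lies in $\ker(L_g-\gamma)=\mathbb Cf$. Hence $(h,k_t)\to0$, and so $I_+k_t\to0$. G\'erard's formula now yields \eqref{sol}.

Since the $L^2$ norm is conserved, \eqref{sol} implies that $q_+(t,\cdot-2\gamma t)$ converges weakly in $L^2$ to $i/(x-\zeta)$. The Fourier transform of this limit is $2\pi e^{-i\zeta\xi}\mathbf 1_{\xi>0}$, so its $\dot H^{-1/2}$ norm is infinite. The lemma follows by weak lower semicontinuity.
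\end{proof}

By concentrating these data, we obtain norm inflation for BO near every smooth function, in both geometries.

\begin{lem}\label{inflate}
Let $\phi\in H^\infty(\K)$ be real, $\eta>0$ and $k\ge1$. There are a real $\psi\in H^\infty(\K)$ and a time $t\in(0,1/k)$ such that
\[
\|\psi\|_{H^{-1/2}}<2\eta,\qquad\|S_0(\phi+\psi)(t)\|_{H^{-1/2}}>k.
\]
\end{lem}

\begin{proof}
Take $g$ from Lemma \ref{soliton}, and let $q=S_0(g)$ on $\R$. Choose $t_*>0$ and a real $\chi$ with $\hat\chi\in C_c^\infty(\R\setminus\{0\})$ such that
\[
\|\chi\|_{\dot H^{1/2}}=1,\qquad\int_\R q(t_*)\chi>k.
\]
For $\ell\ge1$, let $\psi_\ell(x)=\ell g(\ell x)$ and $\chi_\ell(x)=\chi(\ell x)$. If $\K=\T$, replace these functions by their periodizations. Their Fourier transforms are $\hat g(\xi/\ell)$ and $\ell^{-1}\hat\chi(\xi/\ell)$. Hence, as $\ell\to\infty$,
\[
\|\psi_\ell\|_{H^{-1/2}(\K)}\to\eta,\qquad\|\chi_\ell\|_{H^{1/2}(\K)}\to1.
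\]

Put $q_\ell=S_0(\phi+\psi_\ell)$ and $v_\ell(t,x)=\ell^{-1}q_\ell(t/\ell^2,x/\ell)$. Then $v_\ell$ solves BO on $\R$, or on the circle of length $2\pi\ell$. Its initial data are bounded in $H^2$ and converge locally uniformly to $g$. Apply Corollary \ref{equi}, after removing the mean by the Galilean transformation; its constant does not depend on the period. We find that $v_\ell$ is bounded in $L^\infty_tH^2$, and so $\partial_tv_\ell$ is bounded in $L^\infty_tL^2$.

Regard the $v_\ell$ as functions on $[0,\infty)\times\R$. They are uniformly bounded and equicontinuous. A subsequence therefore converges locally uniformly to some $v\in L^\infty_tH^2(\R)$ with $v(0)=g$. For $\varphi\in\mathcal S(\R)$,
\[
\frac d{dt}\int_\R v_\ell\varphi=-\int_\R v_\ell\,|D|\varphi'+\int_\R v_\ell^2\varphi'.
\]
Since $|D|\varphi'\in L^1(\R)$, dominated convergence shows that $v$ solves BO on $\R$. The $L^2$ energy estimate for $v-q$ and Gronwall's inequality give $v=q$. Thus, along the subsequence,
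\[
\int_\K q_\ell(t_*/\ell^2)\,\chi_\ell=\int_\R v_\ell(t_*)\chi\longrightarrow\int_\R q(t_*)\chi>k.
\]
It remains to take $\psi=\psi_\ell$ and $t=t_*/\ell^2$, with $\ell$ large in this subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For integers $k\ge1$, let $\mathcal O_k$ be the set of real $\phi\in H^{-1/2}$ such that
\[
\|S_\ep(\phi)(t)\|_{H^{-1/2}}>k\qquad\text{for some }\ep,t\in(0,1/k).
\]
This set is open by Lemma \ref{visc}. By Theorem \ref{main}(c), it contains the smooth data $\phi+\psi$ of Lemma \ref{inflate}, so it is dense. By Baire's theorem, $\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set. Each of its elements has the stated property.
\end{proof}

\end{document}
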